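\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\def\E{\mathbb{E}}
\def\RE{\mathbb{R}}
\def\J{\mathbb{I}}
\def\CM{\mathcal{M}}
\def\CX{\mathcal{X}}
\def\eps{\epsilon}

\begin{document}

\title[Trend to equilibrium for randomly perturbed collisions]{A short proof of the trend to equilibrium for kinetic models with randomly perturbed binary collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bassetti, Ladelli and Toscani proved that the solutions of a Kac-like equation with randomly perturbed collisions relax exponentially fast in the Wasserstein distance of order $\gamma\in(0,2]$. We give a short proof of their theorem, with the same hypotheses and the same rate, which needs neither random trees nor martingale inequalities. It rests on a transport cost which is comparable with the usual one and is contracted by a single application of the gain operator. The existence and uniqueness of the steady states follow from the same estimate.
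\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the relaxation to equilibrium of the probability measures $\mu_t$ on $\RE$ which solve
\begin{equation}\label{eq.boltz}
\left\{\begin{aligned}
&\partial_t\mu_t+\mu_t=Q^+(\mu_t,\mu_t)\\
&\mu_0=\bar\mu_0 .
\end{aligned}\right.
\end{equation}
The gain operator is built from a random vector $(A_0,A_1,A_2)$ of $\RE^3$: by definition, $Q^+(\mu_1,\mu_2)$ is the law of
\begin{equation}\label{eq.Q}
A_0+A_1X_1+A_2X_2,
\end{equation}
where $X_i$ has law $\mu_i$ and $X_1$, $X_2$, $(A_0,A_1,A_2)$ are independent. The Kac model \cite{Kac} is a special case with $A_0=0$. The term $A_0$ was added by Bassetti, Ladelli and Toscani \cite{BLT}, in order to describe a heat bath acting on a granular gas, or the redistribution of taxes in a market.

The main theorem of \cite{BLT}, stated there as Propositions 2.3--2.6, says that $\mu_t$ converges exponentially fast to a steady state in the Wasserstein distance of order $\gamma\in(0,2]$, provided that $\E[|A_1|^\gamma+|A_2|^\gamma]<1$ and that natural conditions on the moments hold. For $\gamma\le1$ and for $\gamma=2$ this can be proved by coupling one collision at a time, in the manner of Tanaka \cite{Tanaka} and R\"osler \cite{Rosler}; see also \cite{CF} for couplings of orders $1$ and $2$.

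The difficulty lies in the range $1<\gamma<2$. There the von Bahr--Esseen inequality \cite{vBE} for sums of centered variables carries a constant larger than one, which cannot be paid at every collision. In \cite{BLT}, as in the earlier paper \cite{BLM} on the case $A_0=0$, it is paid only once. The solution is represented as a weighted sum over a random recursive tree, the inequality is applied to the whole sum, and the moments of the weights are computed. The steady state is obtained in \cite{BLT} from a martingale on a second family of trees. Later work on Wasserstein rates \cite{BP} and on perturbed collisions \cite{BDM} also relies on branching representations. The Zolotarev and Fourier metrics are contracted in one step (see, e.g., \cite{Alsmeyer,BM}), but they are not controlled by the Wasserstein cost, so that this route does not by itself give the estimates of \cite{BLT}.

We avoid the representation by changing the cost of a coupling $(X,Y)$ from $\E|X-Y|^\gamma$ to
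\begin{equation}\label{eq.idea}
\sup_{x\in\RE}\big\{\E|x+X-Y|^\gamma-|x|^\gamma\big\}.
\end{equation}
When $X$ and $Y$ have the same mean, the two costs differ by a factor of at most $2$. Because of the supremum, the new one is subadditive over independent sums with constant exactly one. Thus each collision is a contraction, and the factor is paid only on the initial datum. The whole argument consists of Lemma \ref{lemma} and the first two proofs of Section \ref{proofs}. For completeness we also prove the results of \cite{BLT} on the moments of the steady state.

Several ingredients are classical. A bound on \eqref{eq.idea} is the usual inductive step in proofs of the von Bahr--Esseen inequality. Pinelis \cite{Pinelis} found the best constant in it, and the constant $2^{2-\gamma}$ used below is among the upper bounds recorded there. Enforcing subadditivity through a translation invariant family of test functions is the idea behind the ideal metrics of Zolotarev \cite{Zolotarev}; here it is applied to the difference $X-Y$ rather than to the two marginals. Deducing decay in time from a convex and contracted functional is also a familiar scheme, see \cite{CCG,BM}. What we have not found in the literature is the use of \eqref{eq.idea} as a transport cost, which makes this scheme available for $1<\gamma<2$.

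\section{Main results}\label{main}

As in \cite{BLT}, equation \eqref{eq.boltz} is understood in Fourier variables: the characteristic function $\phi(t,\xi)$ of $\mu_t$ satisfies
\begin{equation}\label{eq.fourier}
\partial_t\phi(t,\xi)+\phi(t,\xi)=\E\big[e^{i\xi A_0}\phi(t,A_1\xi)\phi(t,A_2\xi)\big].
\end{equation}
Its unique solution is the Wild sum \cite{Wild}
\begin{equation}\label{eq.wild}
\mu_t=\sum_{n\ge0}e^{-t}(1-e^{-t})^n\zeta_n,\qquad
\zeta_0=\bar\mu_0,\qquad
\zeta_n=\frac1n\sum_{j=0}^{n-1}Q^+(\zeta_j,\zeta_{n-1-j}).
\end{equation}
Indeed, termwise differentiation shows that \eqref{eq.wild} solves \eqref{eq.fourier}. By the integral form of \eqref{eq.fourier} and induction, two solutions with the same initial datum differ by at most $2(2t)^n/n!$ for every $n$, so they coincide.

For $s>0$ put $q(s):=\E[|A_1|^s+|A_2|^s]$. Throughout the paper we assume that
\begin{equation}\label{H}
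0<\gamma\le2,\qquad \E|A_0|^\gamma<+\infty,\qquad q(\gamma)<1 .
\end{equation}
We write $\CM_\gamma$ for the set of probability measures on $\RE$ with finite absolute moment of order $\gamma$ and, if $\gamma\ge1$, $\CM_{\gamma,m}$ for the set of those which also have mean $m$.

\subsection{Steady states}
A steady state is a probability measure $\mu_\infty$ such that $Q^+(\mu_\infty,\mu_\infty)=\mu_\infty$. If $\gamma\ge1$, the mean of a steady state in $\CM_\gamma$ must solve
\begin{equation}\label{eq.mean}
m=\E[A_0]+m\,\E[A_1+A_2].
\end{equation}
When $\E[A_1+A_2]\ne1$, the only solution is $\bar m:=\E[A_0]/(1-\E[A_1+A_2])$. This is always the case for $\gamma=1$, since then $|\E[A_1+A_2]|\le q(1)<1$.

The next two statements are Propositions 2.1 and 2.2 of \cite{BLT}. The first one goes back to \cite{Rosler,Ruschendorf}.

\begin{proposition}\label{P1}
Assume \eqref{H}.
\begin{itemize}
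\item[(a)] If $\gamma\le1$, then $\CM_\gamma$ contains exactly one steady state $\mu_\infty$. For $\gamma=1$ its mean is $\bar m$.
\item[(b)] If $\gamma>1$ and $\E[A_1+A_2]\ne1$, then $\CM_\gamma$ contains exactly one steady state $\mu_\infty$, and its mean is $\bar m$.
\item[(c)] If $\gamma>1$, $\E[A_1+A_2]=1$ and $\E[A_0]=0$, then for each real $m_0$ the set $\CM_{\gamma,m_0}$ contains exactly one steady state $\mu_\infty$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{P2}
Let $\mu_\infty$ be as in Proposition \ref{P1}.
\begin{itemize}
\item[(i)] $\mu_\infty$ is a point mass if and only if $c(1-A_1-A_2)=A_0$ a.s.\ for some real $c$, where in case {\rm(c)} one requires $c=m_0$.
\item[(ii)] If $\beta>2$, $q(\beta)<1$ and $\E|A_0|^\beta<+\infty$, then $q<1$ on $[\gamma,\beta]$ and $\mu_\infty\in\CM_\beta$.
\item[(iii)] Let $A_0,A_1,A_2$ be nonnegative, with $P\{A_0\ne0\}>0$. If $\mu_\infty$ belongs to $\CM_\beta$ for some $\beta\ge\max(1,\gamma)$ and has positive mean, then it is carried by $[0,+\infty)$ and $q(\beta)<1$.
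\end{itemize}
\end{proposition}

\subsection{Trend to equilibrium}
A coupling of $\mu$ and $\nu$ is a pair $(X,Y)$ of random variables with these marginal laws. The Wasserstein cost and distance of order $\gamma$ are
\[
w_\gamma(\mu,\nu):=\inf_{(X,Y)}\E|X-Y|^\gamma,\qquad
l_\gamma(\mu,\nu):=w_\gamma(\mu,\nu)^{1/\max(1,\gamma)},
\]
the infimum being over all couplings. We use two standard facts: $(\CM_\gamma,l_\gamma)$ is a complete metric space, and convergence in $l_\gamma$ implies weak convergence. See \cite[Theorems 6.18 and 6.9]{Villani}; for $\gamma<1$ apply these with exponent $1$ to the metric $|x-y|^\gamma$ on $\RE$. Set
\[
k_\gamma:=1\quad\text{if }\gamma\le1,\qquad k_\gamma:=2^{2-\gamma}\quad\text{if }1<\gamma\le2 .
\]

\begin{proposition}\label{P3}
Assume \eqref{H} and let $\bar\mu_0\in\CM_\gamma$. If $\gamma\ge1$, denote by $m_0$ the mean of $\bar\mu_0$, and if $\gamma>1$, suppose that $m_0$ solves \eqref{eq.mean}. Let $\mu_\infty$ be the steady state of Proposition \ref{P1}, with mean $m_0$ in case {\rm(c)}. Then, for every $t\ge0$,
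\begin{equation}\label{eq.main}
w_\gamma(\mu_t,\mu_\infty)\le k_\gamma\,e^{-t(1-q(\gamma))}\,w_\gamma(\bar\mu_0,\mu_\infty).
\end{equation}
Moreover, if $\gamma\ge1$ and $m_0$ solves \eqref{eq.mean}, then $\mu_t$ has mean $m_0$ for every $t\ge0$.
\end{proposition}

For $\gamma\le1$ this gives Propositions 2.3 and 2.4 of \cite{BLT}. For $\gamma>1$ the hypothesis on $m_0$ means that we are either in case (b) with $m_0=\bar m$ or in case (c), and \eqref{eq.main} reads
\[
l_\gamma(\mu_t,\mu_\infty)\le 2^{(2-\gamma)/\gamma}\,l_\gamma(\bar\mu_0,\mu_\infty)\,e^{-t(1-q(\gamma))/\gamma}.
\]
This gives Propositions 2.5 and 2.6 of \cite{BLT}, where the constant is $2^{1/\gamma}$. The gain in the constant is incidental, since it could also be obtained by inserting \cite{Pinelis} into the original proof.

\section{Examples}\label{examples}

The following examples show why the usual metrics are not suited to a one-step argument when $1<\gamma<2$. They are not used in the proofs.

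\subsection{The Wasserstein cost}
Take $A_0=0$, $A_1=A_2=a>0$ with $q(\gamma)=2a^\gamma<1$, and $\mu_\infty=\delta_0$. Let $X,X'$ be independent with law $\bar\mu_0=p\,\delta_{1-p}+(1-p)\delta_{-p}$, which is centered. As $p\to0$,
\[
\E|X|^\gamma=p+p^\gamma+O(p^2),\qquad \E|X+X'|^\gamma=2p+2^\gamma p^\gamma+O(p^2).
\]
For small $p$, the numbers $u_n:=w_\gamma(\zeta_n,\delta_0)$ therefore satisfy $u_1>q(\gamma)u_0$, and even $u_1>u_0$ if $q(\gamma)$ is then taken close to $1$. The first two terms of \eqref{eq.wild} give $w_\gamma(\mu_t,\delta_0)\ge u_0-t(u_0-u_1)+O(t^2)$. Hence \eqref{eq.main} is false with $1$ in place of $k_\gamma$.

\subsection{The Zolotarev and Fourier metrics}
These are defined by
\[
\sup_f\Big|\int f\,d\mu-\int f\,d\nu\Big|\qquad\text{and}\qquad\sup_{\xi\ne0}\frac{|\hat\mu(\xi)-\hat\nu(\xi)|}{|\xi|^{\gamma}},
\]
where $f$ ranges over the functions with $|f'(x)-f'(y)|\le|x-y|^{\gamma-1}$. Let $\mu$ and $\nu$ be uniform on $\{\pm1\}$ and on $\{\pm(1+\eps)\}$. Taking $f=\frac12\cos$ and $\xi=1$, one sees that both metrics are at least $\frac12|\cos(1+\eps)-\cos1|$, which is of order $\eps$. Since $w_\gamma(\mu,\nu)\le\eps^\gamma$, neither is bounded by a multiple of $w_\gamma$.

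\section{A transport cost contracted by the collisions}\label{cost}

Let $\mu$ and $\nu$ be probability measures on $\RE$. We call a real number $c$ \emph{admissible} for $(\mu,\nu)$ if there is a coupling $(X,Y)$ of $\mu$ and $\nu$ such that
\begin{equation}\label{eq.adm}
\E|x+X-Y|^\gamma\le|x|^\gamma+c\qquad\text{for every }x\in\RE .
\end{equation}
Let $D(\mu,\nu)\in[0,+\infty]$ be the infimum of the admissible numbers, that is, the infimum of \eqref{eq.idea} over all couplings.

\begin{lemma}\label{lemma}
The cost $D$ has the following properties.
\begin{itemize}
\item[(i)] $w_\gamma(\mu,\nu)\le D(\mu,\nu)$. Conversely, $D(\mu,\nu)\le k_\gamma w_\gamma(\mu,\nu)$ for $\mu,\nu\in\CM_\gamma$, provided that their means are equal when $\gamma>1$.
\item[(ii)] If $(p_j)$ is a finite or countable family of positive weights with sum $1$, then
\[
D\Big(\sum_jp_j\mu_j,\sum_jp_j\nu_j\Big)\le\sum_jp_jD(\mu_j,\nu_j).
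\]
\item[(iii)] If $D(\mu_1,\nu_1)$ and $D(\mu_2,\nu_2)$ are finite, then
\[
D\big(Q^+(\mu_1,\mu_2),Q^+(\nu_1,\nu_2)\big)\le\E|A_1|^\gamma\,D(\mu_1,\nu_1)+\E|A_2|^\gamma\,D(\mu_2,\nu_2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For the first inequality take $x=0$ in \eqref{eq.adm}. For the second it suffices to show that every coupling satisfies \eqref{eq.adm} with $c=k_\gamma\E|X-Y|^\gamma$. If $\gamma\le1$, this follows from $|x+z|^\gamma\le|x|^\gamma+|z|^\gamma$. If $\gamma>1$, the function $h(x):=\operatorname{sign}(x)|x|^{\gamma-1}$ satisfies
\[
|h(x)-h(y)|\le2^{2-\gamma}|x-y|^{\gamma-1},
\]
by the subadditivity of $u\mapsto u^{\gamma-1}$ on $[0,+\infty)$ when $xy\ge0$, and by its concavity when $xy<0$. Hence
\[
|x+z|^\gamma-|x|^\gamma-\gamma h(x)z=\gamma\int_0^1\big(h(x+sz)-h(x)\big)z\,ds\le2^{2-\gamma}|z|^\gamma .
\]
Put $z=X-Y$ and take expectations. The linear term vanishes because the means are equal.

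(ii) If $c_j$ is admissible for $(\mu_j,\nu_j)$ and $\sum_jp_jc_j<+\infty$, then the mixture of the corresponding couplings satisfies \eqref{eq.adm} with $c=\sum_jp_jc_j$. Take $c_j=D(\mu_j,\nu_j)+\eps$ and let $\eps\to0$.

(iii) For $i=1,2$ let $c_i$ be admissible for $(\mu_i,\nu_i)$, with coupling $(X_i,Y_i)$. Choose these two pairs and $(A_0,A_1,A_2)$ independent, and put $Z_i:=X_i-Y_i$. Then
\[
(A_0+A_1X_1+A_2X_2,\;A_0+A_1Y_1+A_2Y_2)
\]
is a coupling of $Q^+(\mu_1,\mu_2)$ and $Q^+(\nu_1,\nu_2)$, with difference $A_1Z_1+A_2Z_2$. For real $a\ne0$, inequality \eqref{eq.adm} at the point $x/a$ gives
\[
\E|x+aZ_i|^\gamma\le|x|^\gamma+|a|^\gamma c_i\qquad(x\in\RE),
\]
and this is trivially true for $a=0$. Apply it to $Z_2$ conditionally on $(A_1,A_2,Z_1)$, and then to $Z_1$ conditionally on $A_1$:
\[
\E|x+A_1Z_1+A_2Z_2|^\gamma\le\E|x+A_1Z_1|^\gamma+c_2\,\E|A_2|^\gamma\le|x|^\gamma+c_1\,\E|A_1|^\gamma+c_2\,\E|A_2|^\gamma .
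\]
Taking the infimum over $c_1$ and $c_2$ completes the proof.
\end{proof}

\section{Proofs of Section \ref{main}}\label{proofs}

Write $K(\mu):=Q^+(\mu,\mu)$. Let $\CX:=\CM_\gamma$ in case (a) of Proposition \ref{P1}, $\CX:=\CM_{\gamma,\bar m}$ in case (b), and $\CX:=\CM_{\gamma,m_0}$ in case (c). In the last two cases the prescribed mean solves \eqref{eq.mean}, and the mean is continuous for $l_\gamma$. Therefore $\CX$ is always a nonempty closed subset of $\CM_\gamma$ which $K$ maps into itself, and both inequalities of Lemma \ref{lemma} (i) hold on it.

\begin{proof}[Proof of Proposition \ref{P1}]
For $\mu,\nu\in\CX$, parts (i) and (iii) of Lemma \ref{lemma} give
\begin{equation}\label{eq.iter}
w_\gamma(K^n\mu,K^n\nu)\le D(K^n\mu,K^n\nu)\le q(\gamma)^nD(\mu,\nu)\le k_\gamma\,q(\gamma)^n\,w_\gamma(\mu,\nu).
\end{equation}
So some iterate $K^n$ is a strict contraction of the complete space $(\CX,l_\gamma)$, and it has a unique fixed point $\mu_\infty$. Since $K\mu_\infty$ is also fixed by $K^n$, it equals $\mu_\infty$. Thus $\mu_\infty$ is the only steady state in $\CX$. In case (b), and in case (a) with $\gamma=1$, every steady state in $\CM_\gamma$ has mean $\bar m$ by \eqref{eq.mean}. This gives the remaining assertions.
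\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Put $d_n:=D(\zeta_n,\mu_\infty)$. Both $\bar\mu_0$ and $\mu_\infty$ belong to $\CX$, so that $d_0\le k_\gamma w_\gamma(\bar\mu_0,\mu_\infty)<+\infty$. Since $\mu_\infty=Q^+(\mu_\infty,\mu_\infty)$, parts (ii) and (iii) of Lemma \ref{lemma} show inductively that every $d_n$ is finite and that
\[
d_n\le\frac1n\sum_{j=0}^{n-1}\big(\E|A_1|^\gamma\,d_j+\E|A_2|^\gamma\,d_{n-1-j}\big)=\frac{q(\gamma)}n\sum_{j=0}^{n-1}d_j\qquad(n\ge1).
\]
The coefficients of $f(z):=(1-z)^{-q(\gamma)}=\sum_{n\ge0}f_nz^n$ satisfy the same recursion with equality, because $f'(z)=q(\gamma)f(z)/(1-z)$, and $f_0=1$. Hence $d_n\le f_nd_0$ for every $n$. By \eqref{eq.wild} and Lemma \ref{lemma} (i)--(ii),
\[
w_\gamma(\mu_t,\mu_\infty)\le D(\mu_t,\mu_\infty)\le\sum_{n\ge0}e^{-t}(1-e^{-t})^nf_n\,d_0=e^{-t}f(1-e^{-t})\,d_0=e^{-t(1-q(\gamma))}d_0 ,
\]
which proves \eqref{eq.main}.

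In particular $\mu_t\in\CM_\gamma$, so for $\gamma\ge1$ its mean can be computed termwise in \eqref{eq.wild}. If $m_0$ solves \eqref{eq.mean}, then by induction every $\zeta_n$ has mean $m_0$, and hence so does $\mu_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
The point mass $\delta_c$ is a steady state exactly when $A_0+c(A_1+A_2)=c$ a.s. So (i) follows from the uniqueness in Proposition \ref{P1}.

For the other two parts, choose a point mass $\delta_m\in\CX$ and put $\rho_n:=K^n\delta_m$. By \eqref{eq.iter} with $\nu=\mu_\infty$, the sequence $(\rho_n)$ converges weakly to $\mu_\infty$. In particular it is tight.

(ii) The first assertion follows from the convexity of $q$. The moments $b_n:=\int|v|^\beta\rho_n(dv)$ are finite by induction, and we show that they are bounded. Fix $\eps>0$ with $(1+\eps)q(\beta)<1$. There is a constant $C$ such that
\[
(x+y+z)^\beta\le(1+\eps)x^\beta+C(y^\beta+z^\beta)\qquad(x,y,z\ge0),
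\]
as one sees by distinguishing whether or not $y+z\le((1+\eps)^{1/\beta}-1)x$. Let $X_1,X_2$ be as in \eqref{eq.Q}, both with law $\rho_n$. Take for $x$ the larger and for $y$ the smaller of $|A_1X_1|$ and $|A_2X_2|$, and take $z=|A_0|$. Then $x^\beta\le|A_1X_1|^\beta+|A_2X_2|^\beta$. Also $y\le\max(|A_1|,|A_2|)\min(|X_1|,|X_2|)$, so that, for any $R>0$,
\[
y^\beta\le\big(|A_1|^\beta+|A_2|^\beta\big)\big(R^\beta+|X_1|^\beta\,\J\{|X_2|>R\}\big).
\]
By independence,
\[
b_{n+1}\le q(\beta)\big(1+\eps+C\rho_n\{|v|>R\}\big)\,b_n+C\big(R^\beta+\E|A_0|^\beta\big).
\]
Tightness allows us to choose $R$ so that the coefficient of $b_n$ is at most some $\theta<1$ for all $n$. Then $(b_n)$ is bounded, and weak convergence gives $\int|v|^\beta\mu_\infty(dv)\le\liminf_nb_n<+\infty$.

(iii) Here we argue as in \cite{BLT}, which follows \cite{DL}. Take for $m$ the mean of $\mu_\infty$, which is positive. Every $\rho_n$ is then carried by $[0,+\infty)$, and so is $\mu_\infty$. Let $b:=\int v^\beta\mu_\infty(dv)$, so that $0<b<+\infty$. Since $\beta\ge1$, we have $(x+y+z)^\beta\ge x^\beta+y^\beta+z^\beta$ for $x,y,z\ge0$, and stationarity yields $b\ge q(\beta)b+\E[A_0^\beta]$. As $\E[A_0^\beta]>0$, it follows that $q(\beta)<1$.
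\end{proof}

\begin{thebibliography}{99}

\bibitem{Alsmeyer}
\textsc{G. Alsmeyer} (2013). The smoothing transform: a review of contraction results. In \textit{Random Matrices and Iterated Random Functions}, Springer Proc. Math. Stat. \textbf{53} 189--228.

\bibitem{BLM}
\textsc{F. Bassetti, L. Ladelli} and \textsc{D. Matthes} (2011). Central limit theorem for a class of one-dimensional kinetic equations. \textit{Probab. Theory Related Fields} \textbf{150} 77--109.

\bibitem{BLT}
\textsc{F. Bassetti, L. Ladelli} and \textsc{G. Toscani} (2011). Kinetic models with randomly perturbed binary collisions. \textit{J. Stat. Phys.} \textbf{142} 686--709. Statements are numbered as in the preprint of November 2010, arXiv:1011.0838.

\bibitem{BM}
\textsc{F. Bassetti} and \textsc{D. Matthes} (2011). Homogeneous kinetic equations for probabilistic linear collisions in multiple space dimensions. arXiv:1105.2504.

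\bibitem{BP}
\textsc{F. Bassetti} and \textsc{E. Perversi} (2012). Speed of convergence to equilibrium in Wasserstein metrics for Kac-like kinetic equations. arXiv:1205.3690.

\bibitem{BDM}
\textsc{D. Buraczewski, P. Dyszewski} and \textsc{A. Marynych} (2022). Solutions of kinetic-type equations with perturbed collisions. arXiv:2208.09498.

\bibitem{CCG}
\textsc{E.A. Carlen, M.C. Carvalho} and \textsc{E. Gabetta} (2000). Central limit theorem for Maxwellian molecules and truncation of the Wild expansion. \textit{Comm. Pure Appl. Math.} \textbf{53} 370--397.

\bibitem{CF}
\textsc{R. Cortez} and \textsc{J. Fontbona} (2016). Quantitative propagation of chaos for generalized Kac particle systems. \textit{Ann. Appl. Probab.} \textbf{26} 892--916.

\bibitem{DL}
\textsc{R. Durrett} and \textsc{T.M. Liggett} (1983). Fixed points of the smoothing transformation. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{64} 275--301.

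\bibitem{Kac}
\textsc{M. Kac} (1959). \textit{Probability and Related Topics in Physical Sciences}. Interscience, London--New York.

\bibitem{Pinelis}
\textsc{I. Pinelis} (2015). Best possible bounds of the von Bahr--Esseen type. \textit{Ann. Funct. Anal.} \textbf{6}, no. 4, 1--29. arXiv:1008.5350.

\bibitem{Rosler}
\textsc{U. R\"osler} (1992). A fixed point theorem for distributions. \textit{Stochastic Process. Appl.} \textbf{42} 195--214.

\bibitem{Ruschendorf}
\textsc{L. R\"uschendorf} (2006). On stochastic recursive equations of sum and max type. \textit{J. Appl. Probab.} \textbf{43} 687--703.

\bibitem{Tanaka}
\textsc{H. Tanaka} (1978). Probabilistic treatment of the Boltzmann equation of Maxwellian molecules. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{46} 67--105.

\bibitem{Villani}
\textsc{C. Villani} (2009). \textit{Optimal Transport: Old and New}. Springer, Berlin.

\bibitem{vBE}
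\textsc{B. von Bahr} and \textsc{C.G. Esseen} (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \textit{Ann. Math. Statist.} \textbf{36} 299--303.

\bibitem{Wild}
\textsc{E. Wild} (1951). On Boltzmann's equation in the kinetic theory of gases. \textit{Proc. Cambridge Philos. Soc.} \textbf{47} 602--609.

\bibitem{Zolotarev}
\textsc{V.M. Zolotarev} (1976). Approximation of distributions of sums of independent random variables with values in infinite-dimensional spaces. \textit{Theory Probab. Appl.} \textbf{21} 721--737.

\end{thebibliography}

\end{document}
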